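\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\numberwithin{equation}{section}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}

\title{Metric projections, fractional powers, and the triangle inequality in Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In $H^2$, one finds the point of a shift-invariant subspace nearest to the constant $1$ by completing a square. B\'en\'eteau, Cheng, Felder, Khavinson, Manolaki, and Maronikolakis identified this point in $H^p$, $1<p<\infty$, along with its inner factor and its distance from $1$, by means of Birkhoff-James orthogonality. In this note, we deduce their theorem from the case $p=2$ and the triangle inequality, with no duality. The observation that places the candidate in the subspace also identifies its inner factor and shows that it is a local minimizer, and a local minimizer of a norm on an affine space is global. The proof covers $p=1$ as well, and an example shows that the distance formula fails for every $0<p<1$.
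\end{abstract}

\section{Introduction}\label{intro}

An optimal polynomial approximant to $1/f$ is a polynomial $Q$ that makes the norm of $1-Qf$ as small as possible, subject to a bound on its degree. These polynomials were first studied in Hilbert spaces (see, e.g., \cite{Chui}), and more recently in the Hardy spaces $H^p$ of the unit disk $\D$ \cite{CCF,CF}. As usual, we identify a function in $H^p$ with its boundary values on the circle $\T$, and write $\|\cdot\|_p$ for the norm of $L^p(\T,dm)$, where $m$ is Lebesgue measure of total mass one. Our reference for these spaces is \cite{Duren}.

Removing the bound on the degree leads to the shift-invariant subspace
\[
[f]_p := \overline{\{Qf : Q \text{ a polynomial}\}}^{H^p},
\]
and to its point nearest to $1$, called the \textit{metric projection} of $1$ onto $[f]_p$. Suppose that $1<p<\infty$, that $f(0)\neq0$, and that $J$ is the inner factor of $f$. The main theorem of B\'en\'eteau, Cheng, Felder, Khavinson, Manolaki, and Maronikolakis \cite[Theorem 3.4]{BCFKMM} answers three questions:
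\begin{itemize}
\item[-] Which function is the projection? It is $1-(1-\overline{J(0)}J)^{2/p}$.
\item[-] What is its inner factor? It is exactly $J$.
\item[-] How far is it from $1$? The distance is $(1-|J(0)|^2)^{1/p}$.
\end{itemize}

In \cite{BCFKMM}, the formula is discovered through finite Blaschke products and then verified directly. The verification invokes the criterion of James \cite{James} for orthogonality in $L^p$, and computes the integrals of $|v|^{p-2}v\,\overline{z^kJ}$, where $1-v$ is the candidate. The inner factor is found by a separate argument by contradiction, which applies the distance formula to a smaller subspace. The distance problem is also the subject of a 1968 note of Newman \cite{Newman}. We did not have the text of that note at hand. As we recall it, it contains the distance formula for $p\geq1$, with the same extremal function, and also proves extremality by exhibiting the dual function. We claim no novelty for these formulas.

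Our purpose is to show that the dual function and the argument by contradiction can both be dropped. Any proof has to check that the candidate belongs to the subspace. This comes down to the fact that a fractional power of a suitable function in $1+JH^\infty$ is again in $1+JH^\infty$. Used with the exponent $2/p$, that fact yields the candidate and its inner factor. Used with the exponent $p/2$, it turns every nearby competitor into a competitor for the $H^2$ problem, and the triangle inequality then takes care of the distant ones. Passing between $H^p$ and $H^2$ by powers of zero-free functions is a device of F.~Riesz \cite{Riesz}, and the step from local to global minima is a textbook use of convexity. We have not seen the two combined for this problem.

The note has three further sections.
\begin{itemize}
\item[-] Section \ref{prelim} recalls Beurling's Theorem and proves the fact about powers.
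\item[-] Section \ref{proj} contains the proof of the theorem, followed by a discussion of $p\leq1$ on which the proof does not depend.
\item[-] Section \ref{concl} compares the methods and poses a question.
\end{itemize}

\section{Preliminaries: Invariant Subspaces and Fractional Powers}\label{prelim}

As in \cite{BCFKMM}, we use Beurling's Theorem in the following form (see \cite[Section 7.3]{Duren}): if $1\leq p<\infty$ and $f\in H^p\setminus\{0\}$ has inner factor $J$, then $[f]_p=JH^p$. Since polynomials are dense in $H^p$, it follows that $JH^\infty$ is dense in $[f]_p$. Recall also that an invertible element of $H^\infty$ is outer.

Let $\Omega:=\mathbb{C}\setminus(-\infty,0]$. Logarithms and powers on $\Omega$ are the principal ones.

\begin{Lemma}\label{power}
Let $s>0$, and let $\varphi$ be an analytic function on $\D$ with values in a compact subset of $\Omega$. Then
\[
1-\varphi^s=(1-\varphi)\,h
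\]
for a function $h\in H^\infty$, which is invertible in $H^\infty$ if $s\leq2$.
\end{Lemma}

\begin{proof}
The function $\psi(w)=(1-w^s)/(1-w)$, with $\psi(1)=s$, is analytic on $\Omega$. If $s\leq 2$ it has no zeros, because then $|\operatorname{Im}(s\log w)|<2\pi$, so that $w^s=1$ only for $w=1$. Take $h=\psi\circ\varphi$.
\end{proof}

\section{Metric projections of $1$ onto $[f]_p$}\label{proj}

\subsection{The extremal function and the distance}

For an inner function $J$, put $\hat J:=\overline{J(0)}J$. We start with the classical case $p=2$.

\begin{Proposition}\label{hilbert}
If $J$ is inner and $g\in JH^2$, then $\|1-g\|_2^2\geq\|1-\hat J\|_2^2=1-|J(0)|^2$.
\end{Proposition}

\begin{proof}
For $h\in H^2$,
\[
\|1-Jh\|_2^2=1-2\operatorname{Re}\big(J(0)h(0)\big)+\|h\|_2^2=1-|J(0)|^2+\|h-\overline{J(0)}\|_2^2. \qedhere
\]
\end{proof}

The general case now follows.

\begin{Theorem}[{\cite[Theorem 3.4]{BCFKMM}}]\label{main}
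Suppose that $1<p<\infty$, and that $f\in H^p$ has inner factor $J$ and satisfies $f(0)\neq0$. Then
\[
g_p^*:=1-(1-\hat J)^{2/p}
\]
is the unique minimizer of $\|1-g\|_p$ over $g\in[f]_p$. Its inner factor is $J$, and
\[
\operatorname{dist}_{H^p}(1,[f]_p)=(1-|J(0)|^2)^{1/p}.
\]
\end{Theorem}

\begin{proof}
If $J$ is constant, then $[f]_p=H^p$ and $g_p^*=1$, and the assertions are clear. So let $0<|J(0)|<1$, and set
\[
u=1-\hat J,\qquad v=u^{2/p}=1-g_p^*.
\]
The values of $u$ lie in a compact subset of the open right half-plane. As $2/p\leq2$, those of $v$ lie in a compact subset of $\Omega$. By Lemma \ref{power} with $s=2/p$, we have $g_p^*=\hat Jh$ with $h$ invertible in $H^\infty$. Thus $g_p^*$ belongs to $JH^\infty\subseteq[f]_p$, and its inner factor is $J$.

Given $g\in JH^\infty$, choose $t\in(0,1)$ so small that
\[
\varphi=(1-t)v+t(1-g)
\]
still has its values in a compact subset of $\Omega$. Since $1-\varphi=(1-t)g_p^*+tg\in JH^\infty$, Lemma \ref{power} with $s=p/2$ gives $1-\varphi^{p/2}\in JH^\infty$. By Proposition \ref{hilbert} and the triangle inequality,
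\begin{equation}\label{chain}
\|v\|_p=\|u\|_2^{2/p}\leq\|\varphi^{p/2}\|_2^{2/p}=\|\varphi\|_p\leq(1-t)\|v\|_p+t\|1-g\|_p.
\end{equation}
Hence $\|v\|_p\leq\|1-g\|_p$, and by density this holds for all $g\in[f]_p$. So $g_p^*$ is a minimizer, and the distance is $\|u\|_2^{2/p}=(1-|J(0)|^2)^{1/p}$. There is no other minimizer, since by the strict convexity of $w\mapsto|w|^p$ the average of two distinct ones would be closer to $1$.
\end{proof}

\subsection{Consequences and an example}

The proof gives a little more than was stated: $g_p^*/J$ is not only outer, but bounded above and bounded away from zero. It also reaches the endpoint $p=1$.

\begin{Corollary}
Theorem \ref{main} remains true for $p=1$, where $g_1^*=\hat J(2-\hat J)$.
\end{Corollary}

\begin{proof}
Only the last sentence of the proof used $p>1$. Let $J$ be non-constant, and let $g$ be any minimizer. Since $(g+g_1^*)/2\in[f]_1$, we have
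\[
\|v+(1-g)\|_1\geq2\|v\|_1=\|v\|_1+\|1-g\|_1.
\]
This forces $(1-g)/v\geq0$ almost everywhere on $\T$. An $H^1$ function with real boundary values is constant, and the constant is $1$ here because $\|1-g\|_1=\|v\|_1$.
\end{proof}

For $p<1$ the triangle inequality is lost, and the distance formula is lost with it.

\begin{Example}\label{small}
Let $0<p<1$. We construct a Blaschke product $J$ of degree two and a function $g\in JH^\infty$ with $\|1-g\|_p^p<1-|J(0)|^2$.

Fix $\beta\in(\pi p/2,\pi/2)$. For a small $\varepsilon>0$, the equation $1-\alpha^2=\varepsilon e^{-i\beta}$ has a solution $\alpha\in\D$ in the open first quadrant. Write $r=|\alpha|$, $x=\operatorname{Re}\alpha$, and $c_0=2x/(1+r^2)\in(0,1)$. For $0\leq c\leq c_0$, put
\[
D(z)=(1-\alpha z)(1-\bar\alpha z),\qquad J(z)=\frac{(z-\alpha)(z-\bar\alpha)}{D(z)},\qquad G_c(z)=\frac{1-cz}{D(z)}.
\]
Let $L_c$ be the analytic logarithm of $G_c$ on $\D$ with $L_c(0)=0$. Then $L_c(\bar z)=\overline{L_c(z)}$, and
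\[
\operatorname{Im}L_c(\alpha)=\arg(1-c\alpha)+\beta.
\]
This equals $\beta$ at $c=0$. It vanishes at $c=c_0$, because $1-c_0\alpha=(1-\alpha^2)/(1+r^2)$. We may therefore fix $c\in(0,c_0)$ for which it equals $\pi p/2$. The bounded function
\[
\varphi=-|G_c(\alpha)|^{-2/p}\exp(2L_c/p)
\]
then takes the value $1$ at both $\alpha$ and $\bar\alpha$, so $g:=1-\varphi\in JH^\infty$. Summing the residues at these two points gives
\[
\int_\T\frac{dm}{|D|^2}=\frac{1+r^2}{(1-r^2)\varepsilon^2},\qquad
\int_\T\frac{z\,dm}{|D|^2}=\frac{2x}{(1-r^2)\varepsilon^2}.
\]
Since $|D(\alpha)|=(1-r^2)\varepsilon$, we obtain
\begin{align*}
\|1-g\|_p^p=\frac{\|G_c\|_2^2}{|G_c(\alpha)|^2}
&=(1-r^2)\,\frac{(1+r^2)(1+c^2)-4cx}{1-2cx+c^2r^2}\\
&=1-r^4-\frac{(1-r^2)^2(1+r^2)\,c\,(c_0-c)}{|1-c\alpha|^2},
\end{align*}
which is less than $1-r^4=1-|J(0)|^2$.
\end{Example}

\section{Concluding Remarks and an Open Question}\label{concl}

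\begin{Remark}[Comparison with duality]
A proof by duality, whether phrased through James's criterion or through H\"older's inequality, must check that $g_p^*\in JH^p$, compute $\|1-\hat J\|_2$, and show that $|v|^{p-2}\bar v$ annihilates $JH^p$. The first two tasks correspond to Lemma \ref{power} and Proposition \ref{hilbert}. The chain \eqref{chain} shows that these already imply extremality, so the third task can be omitted. No conjugate exponent appears, and no integral is evaluated beyond the one for $p=2$. The inner factor comes from the same use of Lemma \ref{power} as the membership.
\end{Remark}

\begin{Remark}[The origin of the outer factor]
Remark 5.2 of \cite{BCFKMM} asks why the projection acquires a non-constant outer factor when $p\neq2$. The proof offers an explanation. What passes from $H^2$ to $H^p$ by taking a power is the error $1-g$, rather than $g$. For non-constant $J$, the quotient $g_p^*/g_2^*$ is therefore the difference quotient $(1-w^{2/p})/(1-w)$ evaluated at $w=1-\hat J$, and this is constant only for $p=2$.
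\end{Remark}

\begin{Remark}[The range $0<p<1$]
Example \ref{small} also shows why the power $p/2$ is applied only near $v$. The function $\varphi$ there is zero-free and equals $1$ at both zeros of $J$, yet every branch of $\varphi^{p/2}$ takes different values at these two points. For $0<p<1$, it would be interesting to determine the inner functions $J$ for which $\operatorname{dist}_{H^p}(1,JH^p)=(1-|J(0)|^2)^{1/p}$ still holds.
\end{Remark}

\end{document}
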